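# Finiteness of Hecke Algebras and Second Adjointness for Metaplectic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a $p$-adic field and let $R$ be a noetherian $\mathbb Z[1/p]$-algebra. We prove that every Hecke algebra over $R$ of the metaplectic double cover of $\mathrm{Sp}(2n,F)$ is a finite module over its center, and that this center is a finitely generated $R$-algebra. We also prove Bernstein's second adjointness for this group over all $\mathbb Z[1/p]$-algebras. The prime $p=2$ is allowed. The proof imports integral central elements from an odd orthogonal group, using a theta lift far up the Witt tower. For $p$ odd and $F/\mathbb Q_p$ unramified, we also attach semisimple Langlands parameters to genuine $\ell$-modular representations.

**MSC (2020)** Primary 22E50; Secondary 11F27, 20C08

**Keywords** metaplectic group, Hecke algebra, Bernstein center, second adjointness, theta correspondence

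## 1 Introduction

### Overview

Let $F$ be a finite extension of $\mathbb Q_p$. Two theorems of Bernstein underlie the complex representation theory of reductive groups over $F$ and of their finite central extensions. Hecke algebras are finite over their centers [BD84], and parabolic induction is left adjoint to the opposite Jacquet functor [Ber87]. The study of congruences requires both theorems over rings such as $\mathbb Z_\ell$ and $\overline{\mathbb F}_\ell$. Bernstein's proofs fail there, because cuspidal representations no longer split off.

Dat [Dat09] proved second adjointness over $\mathbb Z[1/p]$ for general linear groups, and for classical groups with $p$ odd. Dat, Helm, Kurinczuk and Moss [DHKM24] then treated all connected reductive groups, proving finiteness over noetherian $\mathbb Z_\ell$-algebras and second adjointness over $\mathbb Z[1/p]$-algebras. Their central elements are the excursion operators of Fargues and Scholze [FS21], which are constructed for algebraic groups only.

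To our knowledge, both statements have remained open for the metaplectic double cover $\widetilde G$ of $\mathrm{Sp}(2n,F)$. Dat's method may be adaptable when $p$ is odd, but it produces no central elements and does not reach $p=2$. We settle both questions.

**Theorem 1.1** (Theorem 4.5). *Let $R$ be a noetherian $\mathbb Z[1/p]$-algebra and let $K\subset\widetilde G$ be a compact open subgroup. Then $R[K\backslash\widetilde G/K]$ is a finite module over its center, and the center is a finitely generated $R$-algebra. In particular, $R[K\backslash\widetilde G/K]$ is noetherian.*

**Theorem 1.2** (Theorem 5.2). *Second adjointness holds for all parabolic subgroups of $\widetilde G$, over every $\mathbb Z[1/p]$-algebra.*

It is natural to try to deduce these results from the Gan–Savin correspondence [GS12] with the forms of $\mathrm{SO}(2n+1)$. However, that correspondence does not respect cuspidal supports. For $n=1$, the even Weil representation and a special representation lie in one principal series, and they correspond to representations of different forms of $\mathrm{SO}(3)$.

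We use instead the device of J. Chen [Che26], who builds on Mœglin [Mœ11]. Chen lifts to the split group $H_m=\mathrm{SO}(2m+1,F)$ with $m-n\gg0$. There the lift is nonzero and compatible with parabolic induction, so theorems on $H_m$ descend to $\widetilde G$. Chen applies this to irreducible complex representations, to study Arthur packets. We apply it to the Bernstein center, and find that it preserves integrality.

**Theorem 1.3** (Theorem 3.3). *Let $m\ge2n$ and let $A\subset\mathbb C$ be a subring containing $\overline{\mathbb Z}[1/p]$. There is a unique homomorphism $\theta^\sharp$ from the Bernstein center of $H_m$ over $A$ to the genuine Bernstein center of $\widetilde G$ over $A$ such that $z$ and $\theta^\sharp(z)$ act identically on the Weil representation.*

For pairs of general linear groups, such a homomorphism is due to Moss and Trias [MT23]. For pairs of type I, Trias [Tri25] constructed an $\ell$-modular theta correspondence for large $\ell$. Theorem 1.3 applies at every prime $\ell\neq p$.

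The last result concerns parameters. For an irreducible representation $\pi$ with L-parameter $\phi_\pi$, and for $w$ in the Weil group $W_F$, put
$$\lambda_\pi(w)=\phi_\pi\big(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\big).$$
Fix $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Consider the following statement about linear groups.

**(FS)** For all $m$ and all irreducible representations $\pi'$ of $H_m$, the Fargues–Scholze parameter of $\pi'$ is $\lambda_{\pi'}$.

Peng [Pen25] proved (FS) when $p$ is odd and $F/\mathbb Q_p$ is unramified. For other fields we keep it as a hypothesis.

**Theorem 1.4** (Theorem 6.2). *Assume (FS). The coefficients of $\pi\mapsto\det(1-t\lambda_\pi(w))$ belong to the genuine Bernstein center of $\widetilde G$ over $\overline{\mathbb Z}_\ell$. Every irreducible genuine $\overline{\mathbb F}_\ell$-representation of $\widetilde G$ has a semisimple parameter, compatibly with reduction modulo $\ell$ and with theta lifts to $H_m$ for $m\geq n$.*

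This is an analogue of the interpolation part of the local Langlands correspondence in families [HM18]. Theorems 1.1–1.3 use neither (FS) nor the endoscopic classification.

### Idea of the proofs

The argument has five steps.

1. For $m\ge2n$, Kudla's theorem on cuspidal supports maps every Bernstein component of $\widetilde G$ into a component of $H_m$. This defines $\theta^\sharp$ over $\mathbb C$.
2. In the same range, the regular representation of $\widetilde G$ is a quotient of the Weil representation. This fact is familiar from work of Howe and J.-S. Li [Li89] on the stable range. We check that it holds for lattices, so $\theta^\sharp$ preserves integrality.
3. We embed a Hecke algebra in the endomorphisms of universal families induced from cuspidal representations, as in [DHKM24]. Their theorem for $H_m$ makes these families finite over the image of $\theta^\sharp$.
4. A formal argument descends from $\ell$-adic rings to $\mathbb Z[1/p]$. At $\ell=2$ we must first glue the genuine and non-genuine parts.
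5. The same central elements give an integral form of Bernstein's stabilization theorem. Second adjointness follows by the method of [Ber87].

### Organization

Section 2 collects the results that we quote. In §3 we construct $\theta^\sharp$. Finiteness is proved in §4 and second adjointness in §5. Parameters are treated in §6.

## 2 Notations and preliminaries

Throughout, $q$ is the cardinality of the residue field of $F$, coefficient rings are commutative, and representations are smooth.

### 2.1 Metaplectic groups

Let $W$ be a symplectic space of dimension $2n\geq2$, and let $G=\mathrm{Sp}(W)$. Denote by $\varepsilon$ the nontrivial element of the kernel of $\widetilde G\to G$. A module has *sign* $\pm$ if $\varepsilon$ acts by $\pm1$. Modules of sign $-$ are called *genuine*. Preimages in $\widetilde G$ carry a tilde, and unipotent subgroups are identified with their canonical lifts.

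Lifting deep principal congruence subgroups gives a basis of neighborhoods of $1$ by open pro-$p$ subgroups $K\not\ni\varepsilon$ with the following properties:

- $K$ is normal in the preimage $\widetilde K_0$ of $\mathrm{Sp}(2n,\mathfrak o_F)$;
- $K=K_UK_MK_{\bar U}$ for each standard parabolic subgroup $P=MU$, with opposite $M\bar U$;
- for $M$ the diagonal torus, $K_M$ is central in $\widetilde M$.

We call these subgroups *good*.

For each standard $P=MU$, choose a central element of $M$ on which the roots in $\bar U$ have positive valuation. Let $a$ be the square of one of its lifts. Then $a$ is central in $\widetilde M$. As $i\to\infty$, the groups $a^iK_{\bar U}a^{-i}$ decrease to $1$, and the groups $a^iK_Ua^{-i}$ increase to $U$.

### 2.2 Hecke algebras

Let $R$ be a $\mathbb Z[1/p]$-algebra. Let $\mathcal H_R$ be the algebra of locally constant, compactly supported $R$-valued measures on $\widetilde G$. For a pro-$p$ subgroup $C$, let $e_C$ be its normalized Haar measure. For $K$ open and pro-$p$, put
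$$\mathcal H_R(K)=e_K\mathcal H_Re_K\cong R[K\backslash\widetilde G/K].$$

**Lemma 2.1.** *Let $K$ be good.*

1. *$\mathcal H_R(K)$ is a finitely generated $R$-algebra.*
2. *If $p$ is odd, then $\varepsilon$ acts freely on $K\backslash\widetilde G/K$.*

*Proof.* If $b,b'$ lift dominant elements of the torus, the Iwahori decomposition gives $e_Kbe_Kb'e_K=e_Kbb'e_K$. By the Cartan decomposition, the algebra is therefore generated by $\widetilde K_0/K$ and by the elements $e_Kbe_K$ attached to generators of the monoid of dominant coweights.

If $\varepsilon g=kgk'$ with $k,k'\in K$, then $\varepsilon k'^{-1}=g^{-1}kg$ lies in a pro-$p$ group. This is impossible for odd $p$. ∎

For $R\subset\mathbb C$, set $e^\pm=(1\pm\varepsilon)/2$ and $\mathcal H^\pm_R(K)=e^\pm\mathcal H_R(K)\subset\mathcal H_{\mathbb C}(K)$. This algebra is isomorphic to $\mathcal H_R(K)/(\varepsilon\mp1)$. For odd $p$ this follows from Lemma 2.1(2), and for $p=2$ we have $\frac12\in R$.

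Given a good $K$ and a standard $P$, we write $T=e_Kae_K$. The next lemma is due to Jacquet.

**Lemma 2.2.** *Let $V$ be an $R[\widetilde G]$-module and let $j:V^K\to(V_{\bar U})^{K_M}$ be the projection. Then $jT=aj$, the kernel of $j$ is $\bigcup_i\ker T^i$, and $(V_{\bar U})^{K_M}=\bigcup_ia^{-i}j(V^K)$.*

*Proof.* For $v\in V^K$, the vector $a^iv$ is fixed by $K_UK_M$. Hence
$$T^iv=e_{K_{\bar U}}a^iv=a^ie_{a^{-i}K_{\bar U}a^i}v.$$
The groups $a^{-i}K_{\bar U}a^i$ exhaust $\bar U$, which gives the first two claims. Any $x\in(V_{\bar U})^{K_M}$ lifts to some $v\in V^{K_M}$. For large $i$ the vector $a^iv$ is fixed by $K_U$, and then $j(e_Ka^iv)=a^ix$. ∎

### 2.3 Bernstein centers

Let $A\subset\mathbb C$ be a subring containing $1/p$. Write $\mathfrak Z_A^\pm(\widetilde G)$ for the center of the category of $A[\widetilde G]$-modules of sign $\pm$. Let $\mathcal S^\pm(\widetilde G,A)$ be the space of locally constant, compactly supported functions $f:\widetilde G\to A$ with $f(\varepsilon g)=\pm f(g)$. The group acts on it by left translation.

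The center is the ring of endomorphisms of $\mathcal S^\pm(\widetilde G,A)$ commuting with left and right translations [BD84, §1]. Consequently
$$\mathfrak Z_A^\pm(\widetilde G)=\{z\in\mathfrak Z_{\mathbb C}^\pm(\widetilde G):z\text{ preserves }\mathcal S^\pm(\widetilde G,A)\}.\tag{2.1}$$
Such a $z$ gives a central element $z_K=ze^\pm e_K$ of $\mathcal H_A^\pm(K)$. For a reductive group $H$ we define $\mathfrak Z_A(H)\subset\mathfrak Z_{\mathbb C}(H)$ in the same way. Note that $\mathfrak Z_A^+(\widetilde G)=\mathfrak Z_A(G)$.

A *cuspidal datum* is an irreducible complex cuspidal representation of a standard Levi subgroup. We write it as $\sigma=(\rho_1,\dots,\rho_r;\pi_0)$, where $\rho_i$ is a representation of $\mathrm{GL}(n_i,F)$ and $\pi_0$ is one of $\widetilde{\mathrm{Sp}}(2n_0,F)$. In the genuine case, the $\rho_i$ are twisted by the Weil index of a fixed additive character $\psi$, as in [GS12].

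For $X\in(\mathbb C^\times)^r$, let $\sigma[X]$ be obtained by twisting each $\rho_i$ by $X_i^{\mathrm{val}\circ\det}$. Let $i(\sigma[X])$ be its normalized parabolic induction. We use the following facts, which hold for finite central extensions [BD84, §2], [KS23].

- Each $z\in\mathfrak Z^\pm_{\mathbb C}(\widetilde G)$ acts on $i(\sigma[X])$ by a scalar $z(\sigma[X])$, which is a Laurent polynomial in $X$.
- Every function on conjugacy classes of cuspidal data of sign $\pm$ with this polynomial property comes from a unique $z$.
- For each $K$, only finitely many families $i(\sigma[X])$ have nonzero $K$-fixed vectors.
- A nonzero element of $\mathcal H_{\mathbb C}$ acts nontrivially on some irreducible representation, hence on some $i(\sigma[X])$.

### 2.4 Theta correspondence

Let $V_m$ be the split quadratic space of dimension $2m+1$ and discriminant $1$. Then $\mathrm O(V_m)=H_m\times\{\pm1\}$, so irreducible representations of $\mathrm O(V_m)$ remain irreducible on $H_m$. Let $\omega$ be the Weil representation of $\widetilde G\times\mathrm O(V_m)$ attached to $\psi$. If $\pi\boxtimes\pi'$ is an irreducible quotient of $\omega$, we call $\pi'$ a *lift* of $\pi$ at level $m$. A lift exists whenever $\pi$ is a quotient of $\omega|_{\widetilde G}$.

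**Theorem 2.3** (Kudla [Kud86]; see also [MVW87, Chapter 3]). *Let $\pi$ be irreducible and genuine, with cuspidal support $\sigma=(\rho_1,\dots,\rho_r;\pi_0)$. Let $m_0$ be the least level at which $\pi_0$ has a lift. That lift $\pi_0'$ is unique and cuspidal. Let $\pi'$ be a lift of $\pi$ at level $m$.*

1. *If $m-n\ge m_0-n_0$, the cuspidal support of $\pi'$ is*
$$\sigma^\theta=\big(\rho_1,\dots,\rho_r,|\cdot|^{m-n-\frac12},|\cdot|^{m-n-\frac32},\dots,|\cdot|^{m_0-n_0+\frac12};\pi_0'\big).$$
2. *In all cases $\pi$ has a lift at level $m+1$. Its cuspidal support is that of $\pi'$ together with $|\cdot|^{m-n+\frac12}$.*

### 2.5 Finiteness for linear groups

Whenever a prime $\ell\ne p$ is fixed, we identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. The letter $\mathcal O$ denotes the ring of integers of a finite extension of $\mathbb Q_\ell$ containing $\sqrt q$. A cuspidal datum is *integral* if its central character takes values in $\overline{\mathbb Z}_\ell^\times$. Each family $\sigma[X]$ contains an integral datum. We abbreviate $\mathcal O[X_1^{\pm1},\dots,X_r^{\pm1}]$ to $\mathcal O[X^{\pm1}]$.

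**Theorem 2.4** ([DHKM24, Theorem 1.2, Corollary 1.3]). *Let $H$ be a connected reductive group over $F$.*

1. *Let $V$ be a finitely generated $\mathcal O[H]$-module. The image $\mathfrak Z_V$ of $\mathfrak Z_{\mathcal O}(H)$ in $\mathrm{End}(V)$ is a finitely generated $\mathcal O$-algebra, and $V^{K'}$ is finite over $\mathfrak Z_V$ for every compact open subgroup $K'$.*
2. *Second adjointness holds for $H$ over $\mathcal O$.*

By (2), parabolic induction has an exact right adjoint which commutes with directed unions. Hence parabolic induction preserves finite generation.

**Lemma 2.5.** *Let $H$ be $G$ or $H_m$. Let $\tau$ be an integral cuspidal datum on a Levi subgroup $L=\mathrm{GL}(n_1)\times\dots\times\mathrm{GL}(n_r)\times L_0$, and let $\tau[X]$ be its twist in the first $r$ factors. For $\mathcal O$ large enough, there are finitely many $z_j\in\mathfrak Z_{\mathcal O}(H)$ such that the polynomials $z_j(\tau[X])$ lie in $\mathcal O[X^{\pm1}]$, and this ring is finite over the $\mathcal O$-algebra they generate.*

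*Proof.* By [Vig96, II.4], for large $\mathcal O$ the representation $\tau$ has an admissible, finitely generated $\mathcal O[L]$-model $\tau_{\mathcal O}$. Let $L$ act on $\tau_{\mathcal O}\otimes\mathcal O[X^{\pm1}]$ through the universal twist. A central uniformizer of $\mathrm{GL}(n_i)$ acts by a unit times $X_i^{n_i}$, so this module is finitely generated over $\mathcal O[L]$. Its normalized induction $I$ is then finitely generated over $\mathcal O[H]$.

For a small open subgroup $K'$, the module $I^{K'}$ is free of finite positive rank over $\mathcal O[X^{\pm1}]$. Specializing $X$ shows that $z\in\mathfrak Z_{\mathcal O}(H)$ acts on $I$ as multiplication by $z(\tau[X])$. Thus $\mathfrak Z_I\subset\mathcal O[X^{\pm1}]$, and Theorem 2.4(1) gives the lemma. ∎

## 3 Theta correspondence in families

In this section, $A$ is a subring of $\mathbb C$ containing $\overline{\mathbb Z}[1/p]$, where $\overline{\mathbb Z}$ is the ring of algebraic integers. The main results are Theorem 3.3 and Proposition 3.4.

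### 3.1 An integral model

Write $V_m$ as the sum of a line and $m$ hyperbolic planes. The corresponding mixed model [MVW87, Chapter 2] realizes $\omega$ on
$$\mathcal S(W^m\times F^n)=\mathcal S(W^m)\otimes\mathcal S(F^n).$$
Regard its elements as functions on $W^m$ with values in $\mathcal S(F^n)$. Then
$$(\omega(g)\varphi)(x)=\omega_0(g)\varphi(g^{-1}x),\qquad g\in\widetilde G,\tag{3.1}$$
where $\omega_0$ is a Weil representation of $\widetilde G$ on $\mathcal S(F^n)$. Let $\omega_A$ be the set of $A$-valued functions in this model. Weil representations over more general rings are constructed in [CT15].

**Lemma 3.1.**

1. *$\omega_A$ is stable under $\widetilde G\times\mathrm O(V_m)$.*
2. *If $m\ge2n$, there is a $\widetilde G$-map $\Phi:\omega\to\mathcal S^-(\widetilde G,\mathbb C)$ with $\Phi(\omega_A)=\mathcal S^-(\widetilde G,A)$.*

*Proof.* The mixed model is a Schrödinger model for $V_m\otimes W$, and the dual pair acts through the eightfold cover of $\mathrm{Sp}(V_m\otimes W)$. The operators of this cover are products of the following:

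- eighth roots of unity;
- linear changes of variable, multiplied by a power of $\sqrt q$;
- multiplications by $\psi\circ Q$, for quadratic forms $Q$;
- partial Fourier transforms for self-dual measures.

The values of $\psi$ are roots of unity, and the volumes of lattices are powers of $\sqrt q$. So all these operators preserve $A$-valued functions. This proves (1).

For (2), choose $x_0\in W^m$ whose entries span $W$. Then $g\mapsto gx_0$ is a closed embedding of $G$ into $W^m$. Define
$$\Phi(\varphi)(g)=(\omega(g^{-1})\varphi)(x_0,0).$$
By (3.1), this function is genuine, locally constant and compactly supported. The map $\Phi$ is equivariant, and by (1) it sends $\omega_A$ into $\mathcal S^-(\widetilde G,A)$.

Let $K$ be any good subgroup fixing $1_{\mathfrak o_F^n}\in\omega_0$. Choose a compact open set $\Omega\subset W^m$ with $\Omega\cap Gx_0=Kx_0$. Then
$$\Phi(1_\Omega\otimes1_{\mathfrak o_F^n})=1_K-1_{\varepsilon K}.$$
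As $K$ varies, the left translates of these functions span $\mathcal S^-(\widetilde G,A)$ over $A$. ∎

### 3.2 Transfer of the center

**Lemma 3.2.** *For any $m$, a vector of $\omega$ which maps to zero in every irreducible quotient of $\omega$ is zero.*

*Proof.* This is the Gelfand–Kostyuchenko argument [Ber88]. Decompose the unitary completion of $\omega$ as a direct integral of irreducible unitary representations $E_y$ of $\widetilde G\times\mathrm O(V_m)$. The space $\omega$ has a countable basis. Choosing measurable representatives of its elements gives linear maps $\alpha_y:\omega\to E_y$.

For almost all $y$, the map $\alpha_y$ is equivariant for a fixed countable dense subgroup. By smoothness and continuity, it is then equivariant for the whole group. Its image lies in the smooth vectors of $E_y$, which form an irreducible smooth representation. The lemma follows from $\|\varphi\|^2=\int\|\alpha_y\varphi\|^2dy$. ∎

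**Theorem 3.3.** *Let $m\ge2n$. There is a unique $A$-algebra homomorphism*
$$\theta^\sharp:\mathfrak Z_A(H_m)\longrightarrow\mathfrak Z^-_A(\widetilde G)$$
*such that $z$ and $\theta^\sharp(z)$ agree on $\omega_A$. For every genuine cuspidal datum $\sigma$,*
$$\theta^\sharp(z)(\sigma)=z(\sigma^\theta).\tag{3.2}$$

*Proof.* By Lemma 3.1(2), every irreducible genuine representation has a lift at level $m$. The same lemma in rank $n_0$ gives $m_0\le2n_0$; if $n_0=0$, then $m_0=0$. Hence
$$m_0-n_0\le n_0\le n\le m-n,$$
and Theorem 2.3(1) applies to every $\sigma$.

The class of $\sigma^\theta$ depends only on the class of $\sigma$, since it is the cuspidal support of a lift of any subquotient of $i(\sigma)$. Moreover $\sigma[X]^\theta=\sigma^\theta[X]$, where only the first $r$ factors are twisted. So the right side of (3.2) is a Laurent polynomial on each family. It therefore defines an element $\theta^\sharp(z)\in\mathfrak Z^-_{\mathbb C}(\widetilde G)$, and $\theta^\sharp$ is a homomorphism.

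By construction, $z-\theta^\sharp(z)$ acts by zero on every irreducible quotient of $\omega$. By Lemma 3.2, it acts by zero on $\omega$.

Now $z$ preserves the $A[H_m]$-submodule $\omega_A$, so $\theta^\sharp(z)$ preserves it too. Since $\theta^\sharp(z)$ commutes with $\Phi$, it preserves $\Phi(\omega_A)=\mathcal S^-(\widetilde G,A)$. By (2.1), it lies in $\mathfrak Z_A^-(\widetilde G)$. Uniqueness follows from the surjectivity of $\Phi$. ∎

**Proposition 3.4.** *Fix $\ell\ne p$, and let $\sigma$ be an integral cuspidal datum of $\widetilde G$ of sign $\pm$. There are finitely many $z_j\in\mathfrak Z^\pm_{\overline{\mathbb Z}_\ell}(\widetilde G)$ such that, for all large $\mathcal O$, the ring $\mathcal O[X^{\pm1}]$ contains the $z_j(\sigma[X])$ and is finite over the $\mathcal O$-algebra they generate.*

*Proof.* For the sign $+$, apply Lemma 2.5 to $G$. For the sign $-$, take $m\ge2n$. The datum $\sigma^\theta$ is integral, because $\sqrt q$ is an $\ell$-adic unit. Apply Lemma 2.5 to $H_m$ and $\sigma^\theta$, and transfer the resulting elements by Theorem 3.3 with $A=\overline{\mathbb Z}_\ell$. ∎

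## 4 Finiteness of Hecke algebras

In this section we prove Theorem 1.1. We call an $R$-algebra *centrally finite* if it is a finite module over a finitely generated central $R$-subalgebra. In §§4.1–4.2 we fix a good subgroup $K$ and a prime $\ell\neq p$.

### 4.1 The $\ell$-adic case

An *admissible lattice* in a representation is a stable $\overline{\mathbb Z}_\ell$-submodule which spans it, and whose invariants under each open pro-$p$ subgroup are finitely generated. These invariants are then free, since $\overline{\mathbb Z}_\ell$ is a valuation ring.

**Lemma 4.1.** *An integral cuspidal datum $\sigma$ has an admissible lattice.*

*Proof.* Realize $\sigma$ by matrix coefficients, as a space of functions with compact support modulo the center. Let $\Lambda$ consist of the $\overline{\mathbb Z}_\ell$-valued functions in this space. For a compact open subgroup $K'$ of the Levi subgroup, the functions in $\sigma^{K'}$ are supported on finitely many $K'$-cosets modulo the center.

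Evaluation at representatives embeds $\sigma^{K'}$ in some $\overline{\mathbb Q}_\ell^{\,N}$. Since the central character is unit-valued, $\Lambda^{K'}=\sigma^{K'}\cap\overline{\mathbb Z}_\ell^{\,N}$. This is a direct summand of $\overline{\mathbb Z}_\ell^{\,N}$, and it spans $\sigma^{K'}$. ∎

**Proposition 4.2.** *For $\mathcal O$ large enough and for each sign, there is a finitely generated central $\mathcal O$-subalgebra $\mathcal Z^\pm\subset\mathcal H^\pm_{\mathcal O}(K)$ such that:*

1. *$\mathcal H_{\mathcal O}^\pm(K)$ is finite over $\mathcal Z^\pm$;*
2. *for each standard $P$, there are $d\ge1$ and $h\in\mathcal Z^\pm[t]$ with $T^d=T^{d+1}h(T)$ in $\mathcal H^\pm_{\mathcal O}(K)$.*

*Proof.* Index by $s$ the finitely many families of the given sign which have nonzero $K$-fixed vectors. In each, choose an integral datum $\sigma_s$ and an admissible lattice $\Lambda_s$. Induce the universal twist $\Lambda_s\otimes\overline{\mathbb Z}_\ell[X^{\pm1}]$ to $\widetilde G$.

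By the Iwasawa decomposition, the $K$-invariants of the induced module are free over $\overline{\mathbb Z}_\ell[X^{\pm1}]$, of some finite rank $d_s$. They specialize to $i(\sigma_s[X])^K$. Choose bases. By Lemma 2.1(1), for large $\mathcal O$ the action gives a homomorphism
$$\mathcal H^\pm_{\mathcal O}(K)\longrightarrow\prod_sM_{d_s}(B_s),\qquad B_s=\mathcal O[X^{\pm1}].\tag{4.1}$$
It is injective by the last fact in §2.3.

Take the elements $z_j$ given by Proposition 3.4 for all the $\sigma_s$. Enlarge $\mathcal O$ so that every $(z_j)_K$ lies in $\mathcal H^\pm_{\mathcal O}(K)$, and let $\mathcal Z^\pm$ be the algebra they generate. It maps to scalar matrices in (4.1), and each $B_s$ is finite over it. The target of (4.1) is thus a finite module over the noetherian ring $\mathcal Z^\pm$. This proves (1).

For (2), Lemma 2.2 shows that a nonzero eigenvalue of $T$ on $i(\sigma_s[X])^K$ is an eigenvalue of $a$ on the Jacquet module along $\bar U$. By the geometric lemma, it is a power of $\sqrt q$ times the value of the central character of $\sigma_s[X]$ at a Weyl conjugate of $a$. After enlarging $\mathcal O$, it is therefore the value at $X$ of one of finitely many monomials $\mu\in B_s^\times$.

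Each $\mu^{-1}$ is integral over $\mathcal Z^\pm$. Hence $\mu$ is a root of a polynomial over $\mathcal Z^\pm$ with constant term $1$. Let $f$ be the product of these polynomials over all $s$ and $\mu$. Then $Tf(T)$ is nilpotent on every $i(\sigma_s[X])^K$.

With $d=\max d_s$, it follows that $(Tf(T))^d$ maps to zero under (4.1), so it is zero. Writing $f(t)^d=1-th(t)$ gives (2). ∎

### 4.2 Gluing the two signs

When $\ell=2$, the idempotents $e^\pm$ are not integral. We then need a way to lift central elements.

**Lemma 4.3.** *Let $\ell=2$, and let $B$ be a torsion-free, centrally finite $\mathcal O$-algebra. If $x\in B$ is central modulo $2$, then for large $k$ the element $x^{2^k}$ is congruent modulo $2$ to a central element of $B$.*

*Proof.* Suppose $y$ is central modulo $2^j$, with $j\ge1$. The identity
$$[y^2,b]=2y[y,b]-[y,[y,b]]$$
shows that $y^2$ is central modulo $2^{j+1}$. So $x^{2^k}$ is central modulo $2^{k+1}$.

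Let $b_1,\dots,b_N$ generate $B$ as a module over a finitely generated central subalgebra $\mathcal Z$. The map $c:B\to B^N$, $y\mapsto([y,b_i])_i$, is $\mathcal Z$-linear, and its kernel is the center. By the Artin–Rees lemma, $c(B)\cap2^{k+1}B^N\subset2c(B)$ for large $k$. Thus $c(x^{2^k})=2c(y)$ for some $y$, and $x^{2^k}-2y$ is central. ∎

Recall that a *Drazin inverse* of an element $T$ of a ring is an element $S$ such that
$$ST=TS,\qquad S^2T=S,\qquad T^{d+1}S=T^d\quad\text{for some }d.$$
It is unique if it exists.

**Proposition 4.4.** *For large $\mathcal O$, the algebra $\mathcal H_{\mathcal O}(K)$ is centrally finite, and each $T$ has a Drazin inverse in it.*

*Proof.* Both claims hold for $\mathcal H^\pm=\mathcal H^\pm_{\mathcal O}(K)$ by Proposition 4.2, the Drazin inverse being $T^dh(T)^{d+1}$. For odd $\ell$ we have $\mathcal H_{\mathcal O}(K)=\mathcal H^+\times\mathcal H^-$, and we are done.

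Let $\ell=2$, so that $p$ is odd. By Lemma 2.1(2), $\mathcal H_{\mathcal O}(K)$ is free over $\mathcal O[\varepsilon]=\mathcal O\times_{\mathcal O/2}\mathcal O$. Hence
$$\mathcal H_{\mathcal O}(K)=\mathcal H^+\times_Q\mathcal H^-,\qquad Q=\mathcal H^+/2=\mathcal H^-/2.$$
The two Drazin inverses agree in $Q$ by uniqueness, so they glue.

Let $z$ run over finite sets of generators of $\mathcal Z^+$ and $\mathcal Z^-$. The image of $z$ in $Q$ is central. By Lemma 4.3, a power of this image lifts to a central element of the factor of opposite sign. So a power of $z$ is one component of a central element of $\mathcal H_{\mathcal O}(K)$.

Let $\mathcal Z$ be the algebra generated by these finitely many central elements. Both $\mathcal H^+$ and $\mathcal H^-$ are finite over $\mathcal Z$. Hence so is the submodule $\mathcal H_{\mathcal O}(K)$ of their product. ∎

### 4.3 General case

**Theorem 4.5.** *Let $R$ be a noetherian $\mathbb Z[1/p]$-algebra and let $K'\subset\widetilde G$ be compact open. Then $R[K'\backslash\widetilde G/K']$ is finite over its center, which is a finitely generated $R$-algebra.*

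*Proof.* It is enough to prove that the algebra is centrally finite, since its center is then a submodule of a finite module over a noetherian ring.

*Step 1: good subgroups over $\mathbb Z[1/p]$.* Let $K$ be good, let $\mathcal H=\mathcal H_{\mathbb Z[1/p]}(K)$, and let $C$ be its center. Choose algebra generators $b_1,\dots,b_N$ of $\mathcal H$.

Fix $\ell\ne p$ and take $\mathcal O$ as in Proposition 4.4. The ring $\mathcal O$ is flat over $\mathbb Z[1/p]$, and $C$ is the kernel of $y\mapsto([y,b_i])_i$. So $C\otimes\mathcal O$ is the center of $\mathcal H\otimes\mathcal O$. By Proposition 4.4, there are a finitely generated subalgebra $C_\ell\subset C$ and a finite $C_\ell$-submodule $M_\ell\subset\mathcal H$, containing $1$, with
$$(\mathcal H/M_\ell)\otimes\mathcal O=0.$$

Since $\mathcal O$ is faithfully flat over $\mathbb Z_{(\ell)}$, each element of $\mathcal H/M_\ell$ is killed by an integer prime to $\ell$. Apply this to the products of the $b_i$ with a finite set of generators of $M_\ell$. We obtain an integer $N_\ell$ prime to $\ell$ such that $M_\ell[1/N_\ell]$ is stable under all the $b_i$. As it contains $1$, it equals $\mathcal H[1/N_\ell]$.

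Finitely many of the $N_\ell$ generate the unit ideal of $\mathbb Z[1/p]$. Let $C_0$ be the algebra generated by the corresponding $C_\ell$. The corresponding $M_\ell$ then generate $\mathcal H$ over $C_0$, so $\mathcal H$ is centrally finite.

*Step 2: pro-$p$ subgroups.* Central finiteness passes from $\mathcal H$ to $\mathcal H\otimes R$, and then to $e(\mathcal H\otimes R)e$ for any idempotent $e$. Every open pro-$p$ subgroup contains a good one, so this covers all open pro-$p$ subgroups.

*Step 3: arbitrary subgroups.* Choose an open normal pro-$p$ subgroup $K\subset K'$. Let $\mathcal Z$ be a finitely generated central subalgebra over which $\mathcal H_R(K)$ is finite. Put $V=R[\widetilde G/K']$, with generator $v_0$, and let $E=\mathrm{End}_{\widetilde G}(V)$. Up to passing to the opposite ring, $E$ is the Hecke algebra of $K'$. Evaluation at $v_0$ identifies $E$ with $V^{K'}$.

An element $z\in\mathcal Z$ commutes with $ke_K$ for all $k\in K'$. So $zv_0$ is fixed by $K'$ and defines an element $\phi_z\in E$. On $V^K=\mathcal H_R(K)v_0$, the map $\phi_z$ coincides with $z$. It follows that $z\mapsto\phi_z$ is a homomorphism into the center of $E$. Finally, $E\cong V^{K'}$ is a $\mathcal Z$-submodule of the finite $\mathcal Z$-module $V^K$. ∎

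## 5 Second adjointness

In this section, $R$ is any $\mathbb Z[1/p]$-algebra and $P=MU$ is a parabolic subgroup, which we may take to be standard. Let $I_P$ denote unnormalized induction from $\widetilde P$. For $g\in\widetilde M$, put $\delta_P(g)=|\det(\mathrm{Ad}(g)|_{\mathrm{Lie}\,U})|$.

**Proposition 5.1.** *For good $K$, the element $T$ has a Drazin inverse $S$ in $\mathcal H_{\mathbb Z[1/p]}(K)$. Put $e=ST$. For every $R[\widetilde G]$-module $V$, the projection $j$ restricts to an isomorphism $eV^K\cong(V_{\bar U})^{K_M}$.*

*Proof.* By Proposition 4.4, a Drazin inverse $S$ exists in $\mathcal H_{\mathbb C}(K)$. By uniqueness it is fixed by $\mathrm{Aut}(\mathbb C)$, so its coefficients are rational. By uniqueness again, they are $\ell$-integral for every $\ell\ne p$. Hence they lie in $\mathbb Z[1/p]$.

The element $e$ is idempotent. The operator $T$ is invertible on $eV^K$ and nilpotent on $(1-e)V^K$. The last claim now follows from Lemma 2.2. ∎

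**Theorem 5.2.** *For $R[\widetilde M]$-modules $N$ and $R[\widetilde G]$-modules $V$, there is a natural isomorphism*
$$\mathrm{Hom}_{\widetilde G}(I_P(\delta_PN),V)\cong\mathrm{Hom}_{\widetilde M}(N,V_{\bar U}).$$

*Proof.* Let $\widehat V=\mathrm{Hom}_{\widetilde G}(\mathcal H_R,V)$, and write $\mu v$ for the value of $v\in\widehat V$ at $\mu\in\mathcal H_R$. Group elements and the measures $e_C$ act on $\widehat V$, and its smooth part is $V$. We say that $v_i\to v$ if, for each $\mu$, we have $\mu v_i=\mu v$ for all large $i$.

Integration along $\widetilde P$ identifies $(\mathcal H_R\otimes N)_{\widetilde P}$ with $I_P(\delta_PN)$. Therefore
$$\mathrm{Hom}_{\widetilde G}(I_P(\delta_PN),V)=\mathrm{Hom}_{\widetilde M}\Big(N,\ \bigcup_{K\text{ good}}\widehat V^{UK_M}\Big).\tag{5.1}$$

Let $v\in\widehat V^{UK_M}$. Then $e_{K_{\bar U}}v=e_Kv$ lies in $V$. Shrinking $K$, we see that $e_Cv\in V$ for every compact open subgroup $C\subset\bar U$. The class of $e_Cv$ in $V_{\bar U}$ does not depend on $C$. This defines a natural $\widetilde M$-map from the union in (5.1) to $V_{\bar U}$. By Proposition 5.1, it remains to show that $v\mapsto e_Kv$ is a bijection from $\widehat V^{UK_M}$ onto $eV^K$.

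Since $aK_{\bar U}a^{-1}\subset K$, we have
$$Te_Kv=e_Kae_{K_{\bar U}}v=e_Kav.$$
As $a$ is invertible on $\widehat V^{UK_M}$, the vector $e_Kv$ lies in $\bigcap_iT^iV^K=eV^K$.

Put $K^i=a^iKa^{-i}$ and $C_i=a^iK_{\bar U}a^{-i}$. Then
$$e_{C_i}v=e_{K^i}v=a^ie_Ka^{-i}v=a^iS^ie_Kv.$$
The groups $C_i$ decrease to $1$, so the left side tends to $v$. This proves injectivity.

Conversely, let $u\in eV^K$ and put $v_i=a^iS^iu\in V^{K^i}$. The vector $v_{i+1}$ is fixed by $K_M$ and by $K^i\cap U$. Hence
$$e_{C_i}v_{i+1}=e_{K^i}v_{i+1}=a^iTS^{i+1}u=v_i.$$
Each $\mu\in\mathcal H_R$ is right invariant under $C_i$ for large $i$, so the sequence $\mu v_i$ is eventually constant. Thus $v_i\to v$ for some $v\in\widehat V$.

Every element of $UK_M$ fixes $v_i$ for large $i$, and so fixes $v$. Finally $e_Kv_i=u$ for all $i$, so $e_Kv=u$. ∎

**Corollary 5.3.**

1. *Over $R$, Jacquet functors preserve admissibility, and parabolic induction preserves projectivity and finite generation.*
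2. *An irreducible $\overline{\mathbb Q}_\ell$-representation of $\widetilde G$ has an admissible lattice if and only if its cuspidal support is integral.*

*Proof.* The first claim of (1) follows from Proposition 5.1. The others hold because the right adjoint in Theorem 5.2 is exact and commutes with directed unions.

By (1), an admissible lattice has admissible image in a cuspidal quotient of a Jacquet module. The central character of that quotient is then unit-valued. Conversely, embed the representation in $i(\sigma)$ with $\sigma$ integral, and intersect it with the lattice induced from Lemma 4.1. ∎

## 6 Consequences for Langlands parameters

In this section we fix $\ell\neq p$ and assume (FS). Parameters of genuine representations are those of [GS12].

We use two facts from [FS21, Theorem I.9.6 and Chapter IX]. First, Fargues–Scholze parameters are compatible with parabolic induction and agree with the usual semisimple parameters for general linear groups. Second, for $w\in W_F$, the excursion operators give a polynomial
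$$D_m(w,t)\in\mathfrak Z_{\overline{\mathbb Z}_\ell}(H_m)[t].$$
On an irreducible representation over $\overline{\mathbb Q}_\ell$ or $\overline{\mathbb F}_\ell$ with Fargues–Scholze parameter $\lambda$, it acts by $\det(1-t\lambda(w))$.

For $k\ge0$, put
$$\kappa_k=\bigoplus_{j=1}^k\big(|\cdot|^{j-\frac12}\oplus|\cdot|^{\frac12-j}\big).$$

**Lemma 6.1.** *If $\pi'$ is a lift of $\pi$ at level $m\ge n$, then $\lambda_{\pi'}=\lambda_\pi\oplus\kappa_{m-n}$.*

*Proof.* By (FS), $\lambda_{\pi'}$ is computed from the cuspidal support of $\pi'$. By Theorem 2.3(2), we may therefore assume that $m$ is large.

Write $\pi$ as the Langlands quotient of $\tau\rtimes\pi_t$, with $\pi_t$ tempered. Then $\lambda_\pi=\lambda_\tau\oplus\lambda_{\pi_t}\oplus\lambda_\tau^\vee$ by [GS12]. So Theorem 2.3(1) reduces the claim to $\pi_t$. For tempered representations, it follows from the L-parameters of the lifts given in [AG17, Theorems 4.3 and 4.5]. ∎

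**Theorem 6.2.** *Assume (FS).*

1. *For each $w\in W_F$, there is a polynomial $D(w,t)$ over $\mathfrak Z^-_{\overline{\mathbb Z}_\ell}(\widetilde G)$ which acts on every irreducible genuine $\overline{\mathbb Q}_\ell$-representation $\pi$ by $\det(1-t\lambda_\pi(w))$.*
2. *Let $\bar\pi$ be an irreducible genuine $\overline{\mathbb F}_\ell$-representation. There is a semisimple representation $\lambda_{\bar\pi}:W_F\to\mathrm{GL}(2n,\overline{\mathbb F}_\ell)$, unique up to isomorphism, such that each $D(w,t)$ acts on $\bar\pi$ by $\det(1-t\lambda_{\bar\pi}(w))$. It is the semisimplified reduction of a symplectic parameter.*
3. *If $\bar\pi$ is a subquotient of the reduction of an admissible lattice in $\pi$, then $\lambda_{\bar\pi}$ is the semisimplified reduction of $\lambda_\pi$.*
4. *Let $m\ge n$, and let $\bar\pi\boxtimes\bar\pi'$ be an irreducible subquotient of $\omega_{\overline{\mathbb Z}_\ell}\otimes\overline{\mathbb F}_\ell$. Then the Fargues–Scholze parameter of $\bar\pi'$ is $\lambda_{\bar\pi}\oplus\kappa_{m-n}$, as a representation of $W_F$.*

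*Proof.* Define the power series
$$D(w,t)=\theta^\sharp\big(D_{2n}(w,t)\big)\cdot\det(1-t\kappa_n(w))^{-1}.$$
By Theorem 3.3, its coefficients lie in $\mathfrak Z^-_{\overline{\mathbb Z}_\ell}(\widetilde G)$. By Lemma 6.1, it acts on each $\pi$ by $\det(1-t\lambda_\pi(w))$. Its coefficients of degree greater than $2n$ thus vanish on all irreducible representations, so they are zero. This proves (1).

For (2), choose a good $K$ with $\bar\pi^K\ne0$. This space is finite-dimensional by Theorem 4.5. So the image $Z$ of $\mathfrak Z^-_{\overline{\mathbb Z}_\ell}(\widetilde G)$ in $\mathcal H^-_{\overline{\mathbb Z}_\ell}(K)$ acts on it by a character $\bar\chi$. By the proof of Proposition 4.2, $Z$ embeds in $\prod_s\overline{\mathbb Z}_\ell[X^{\pm1}]$, and this ring is finite over $Z$.

By lying over, $\bar\chi$ is evaluation at a point $\bar X\in(\overline{\mathbb F}_\ell^\times)^r$ of some factor $s$. Lift $\bar X$ to $X\in(\overline{\mathbb Z}_\ell^\times)^r$, and let $\pi_1$ be an irreducible subquotient of $i(\sigma_s[X])$. The character of $Z$ at $\sigma_s[X]$ is integral and reduces to $\bar\chi$.

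By (1), the parameter $\lambda_{\pi_1}$ has integral characteristic polynomials. It has finite image on inertia, so it stabilizes a lattice. Its semisimplified reduction is the required $\lambda_{\bar\pi}$. Uniqueness is the Brauer–Nesbitt theorem.

In (3), the polynomial $D(w,t)$ acts on the lattice by $\det(1-t\lambda_\pi(w))$. It therefore acts on $\bar\pi$ by the reduction of this polynomial.

For (4), Lemmas 6.1 and 3.2 give the identity
$$D_m(w,t)=D(w,t)\det(1-t\kappa_{m-n}(w))$$
of operators on $\omega$. Both sides are integral, so the identity holds on $\omega_{\overline{\mathbb Z}_\ell}$ and on all its subquotients. Apply it to $\bar\pi\boxtimes\bar\pi'$ and use the Brauer–Nesbitt theorem again. ∎
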